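# Decomposing representations of the symmetric group in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver showed that a $d$-dimensional orthogonal representation of $S_n$, given by its Coxeter generators, can be decomposed into irreducibles in $O(n^2d^3+nd^4)$ real operations. We show that the exponent of this problem is exactly the matrix multiplication exponent $\omega$, and that the dependence on $n$ can be removed. A Las Vegas algorithm decomposes every such representation in $O(d^{\omega+\varepsilon})$ expected operations, uniformly in $n$. Deterministically, the multiplicities cost $O(d^{\omega+\varepsilon})$ and the full decomposition costs $O(nd^2+d^{\omega+\varepsilon})$. Conversely, for every fixed $n\ge3$, the decomposition requires $\Omega(d^\omega)$ operations, even with randomness and with the promise that the input is a representation.

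## 1. Introduction

Let $n,d\ge2$ and $s_i=(i\ \ i{+}1)$. A representation $\rho:S_n\to \mathrm O(d)$ is given by the matrices $A_i=\rho(s_i)$, $1\le i<n$. Let $Y^\lambda$ denote Young's orthogonal form of the irreducible representation indexed by $\lambda\vdash n$. We consider two problems.

* **Multiplicities.** List the $\lambda$ that occur in $\rho$, with their multiplicities $a_\lambda$.
* **Decomposition.** In addition, find $Q\in\mathrm O(d)$ such that $Q^\top\rho(g)Q=\bigoplus_\lambda Y^\lambda(g)^{\oplus a_\lambda}$ for all $g\in S_n$.

As in Olver's analysis [Ol], real arithmetic is exact. We charge one operation for each use of $+,-,\times,\div,\sqrt{\ }$, and for each comparison, index operation, input entry read, output entry written, and fair coin toss. Real numbers affect branching and addressing only through comparisons. All $d^2$ entries of $Q$ must be written. Partitions are written with exponents for repeated parts, as in $(1^n)$.

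### Previous results

The best bounds I know of are Olver's [Ol]: $O(n^2d^3)$ operations for the multiplicities, and a further $O(nd^4)$ for the decomposition. He remarks that randomized joint diagonalization [HKr] would in practice reduce the first bound to $O(nd^3)$. He also observes a cost of $O(nd^3)$ for the decomposition in experiments, and leaves this unproved.

The projector method of Hymabaccus and Pasechnik [HP] costs $O(n^2d^4)$ by the count in [Ol], provided the constituents are already known. For general finite groups there are iterative methods, from Dixon [Di] to the recent work of Hung and Kang [HKa]. I know of no previous lower bound beyond the output size $d^2$.

### New results

Fix $w\in(2,3]$ such that $d\times d$ matrices can be multiplied in $O(d^w)$ operations. Any $w\in(\omega,3]$ will do. The implied constants in our upper bounds depend only on the chosen multiplication algorithm, and never on $n$.

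**Theorem 1.** For all $n,d\ge 2$:

* **(a)** The multiplicities can be computed deterministically in $O(d^w\log^2d)$ operations, using only the generators $A_i$ with $i\le4\log_2d+1$.
* **(b)** The decomposition can be computed deterministically in $O(nd^2+d^w\log^2d)$ operations.
* **(c)** The decomposition can be computed by an always-correct randomized algorithm in $O(d^w\log^2d)$ expected operations. It reads $O(d^2\log^3d)$ input entries in expectation.
* **(d)** Without fast matrix multiplication, the decomposition can be computed deterministically in $O(d^3\min\{n,\log d\})$ operations.

Parts (a) and (b) also hold for arbitrary representations $S_n\to\mathrm{GL}_d(\mathbb F)$ over a field of characteristic zero. In that setting $Q$ is invertible, the blocks are in Young's seminormal form, and only field operations and zero tests are applied to the data.

**Theorem 2.** Let $n\ge3$. Suppose that, on every orthogonal representation of $S_n$ of dimension $d$, an algorithm has positive probability of returning a correct decomposition within $\tau$ operations. Then
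$$\tau\ \ge\ \frac1{18}\left\lfloor\frac{d}{(n+1)(n+2)(n+3)}\right\rfloor^{\omega}.$$

Thus the optimal randomized cost of the decomposition, in the worst case over all $n$, is $d^{\omega+o(1)}$. For each fixed $n\ge3$, the optimal deterministic and randomized costs are both $d^{\omega+o(1)}$.

With the recent bound $\omega\le9/4$ [OAI, ABZ], part (c) gives $O(d^{2.2501})$. This can be much less than the input size $(n-1)d^2$, since faithful representations exist for $n$ as large as $d+1$. Part (d) attains the bound $O(nd^3)$ left unproved in [Ol], by a different algorithm.

### Method

Like Olver, we use the Jucys–Murphy elements and the theory of Okounkov and Vershik [OV]. Building an isotypic component from one multiplicity space is a classical idea [Se, §2.7]. The upper bounds come from three further observations.

1. Every constituent has only $O(\log d)$ boxes outside its first row or its first column. So only the last $O(\log d)$ Jucys–Murphy elements are needed.
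2. The earlier generators matter only through two sums, one over odd indices and one over even indices.
3. For large $n$, all generators are low-rank perturbations of one involution. These perturbations can be recovered by sampling.

For the lower bound, we construct representations whose generators are affine functions of a matrix $Z$, but in which $s_1s_2s_1$ has $Z^3$ as a block.

## 2. Preliminaries

### Linear algebra

For a $d\times p$ matrix with $p\le2d$, each of the following costs $O(dp^{w-1})$: a kernel basis, a maximal independent set of columns, the Gram matrix, and the product with a $p\times p$ matrix. Inverting a $p\times p$ matrix costs $O(p^w)$. See [IMH] and [BCS, Ch. 16].

A Cholesky factorization also costs $O(p^w)$, by recursion on the leading half and its Schur complement. Hence $p$ independent columns can be orthonormalized in $O(dp^{w-1})$ operations.

### Representation theory

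We use the following standard facts [JK, OV]. The representations $Y^\lambda$ are absolutely irreducible. The space of $Y^\lambda$ has an orthonormal basis $e_T$, indexed by the $f^\lambda$ standard tableaux of shape $\lambda$. Let $c_T(j)$ be the column index minus the row index of the box containing $j$, and let $\lambda'$ be the transpose of $\lambda$.

* **(R1)** With $u=c_T(i+1)-c_T(i)$,
$$Y^\lambda(s_i)e_T=u^{-1}e_T+\sqrt{1-u^{-2}}\;e_{s_iT}.$$
The second coefficient is nonzero exactly when $s_iT$ is standard, that is, when $i$ and $i+1$ share neither a row nor a column.
* **(R2)** The elements $X_j=\sum_{i<j}(i\ j)$ satisfy $X_{j+1}=s_jX_js_j+s_j$ and $Y^\lambda(X_j)e_T=c_T(j)e_T$. A standard tableau is determined by the sequence $c_T$.
* **(R3)** The restriction of $Y^\lambda$ to $S_{n-1}$ is the direct sum of the $Y^\mu$, where $\mu$ runs over the partitions obtained by removing one box from $\lambda$.
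* **(R4)** $Y^\lambda$ embeds in the permutation representation on $\lambda$-tabloids, and $Y^{\lambda'}\cong\mathrm{sgn}\otimes Y^\lambda$.
* **(R5)** For $n\ge5$, every irreducible other than the trivial and sign representations has dimension at least $n-1$.

If $n>d+2$, then by (R5) only the trivial and sign representations occur. Both problems are then solved in $O(d^w)$ operations by computing orthonormal bases of $\ker(A_1\mp I)$. **In the proof of Theorem 1 we therefore assume $n\le d+2$.** Put
$$k=\lfloor2\log_2d\rfloor .$$

**Lemma 3.** If $f^\lambda\le d$, then $\lambda_1\ge n-k$ or $\lambda_1'\ge n-k$.

*Proof.* Let the nonempty antidiagonals of $\lambda$ have sizes $n_1,\dots,n_L$. Filling them one after another, each in any order, gives a standard tableau. Hence
$$f^\lambda\ge\prod_t n_t!\ge2^{n-L}.$$
Take a box $(i,j)$ with $i+j-1=L$. After transposing we may assume $i\le j$. Then $n-\lambda_1\ge(i-1)j\ge2(i-1)$, so $L\le\lambda_1+(n-\lambda_1)/2$. Therefore $n-\lambda_1\le 2(n-L)\le2\log_2d$. ∎

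**Lemma 4.** Let $P\subseteq\{1,\dots,n-1\}$ contain no two consecutive integers, and put $N_P=\sum_{i\in P}(1-s_i)/2$. If $\lambda_1\ge n-k$, the eigenvalues of $Y^\lambda(N_P)$ lie in $\{0,\dots,k\}$. If $\lambda'_1\ge n-k$, they lie in $\{|P|-k,\dots,|P|\}$.

*Proof.* The summands of $N_P$ are commuting idempotents. If $\lambda_1\ge n-k$, a $\lambda$-tabloid has at most $k$ entries outside its first row. Among any $k+1$ disjoint transpositions, one therefore fixes it. So every product of $k+1$ distinct summands annihilates all tabloids, and by (R4) it vanishes on $Y^\lambda$. This proves the first claim. Twisting by the sign replaces $N_P$ by $|P|-N_P$, which gives the second. ∎

**Lemma 5.** Fix a standard tableau $T_0$ of shape $\lambda$. For each standard $T$ of that shape, let $g_T\in S_n$ satisfy $g_TT_0=T$, and let $\ell(T)$ be the number of inversions of $g_T$.

1. If $T\ne T_0$, there is an $i$ such that $s_iT$ is standard and $\ell(s_iT)=\ell(T)-1$.
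2. The vectors $Y^\lambda(g_T)e_{T_0}$ form a basis.

*Proof.* Choose $i$ with $g_T^{-1}(i)>g_T^{-1}(i+1)$. The boxes holding $i$ and $i+1$ in $T$ are ordered oppositely by the standard tableaux $T$ and $T_0$. So they share neither a row nor a column. Also $g_{s_iT}=s_ig_T$ has one inversion fewer than $g_T$. This proves (1).

By (1), (R1) and induction, $Y^\lambda(g_T)e_{T_0}$ is a nonzero multiple of $e_T$ plus a combination of vectors $e_U$ with $\ell(U)<\ell(T)$. This proves (2). ∎

## 3. The deterministic algorithm

Put $b=\max\{1,n-k\}$, so that $n-b\le k$. Let $P_0$ and $P_1$ be the sets of even and odd integers in $\{1,\dots,b-1\}$, and define
$$H_0=\sum_{i\in P_0}A_i,\qquad H_1=\sum_{i\in P_1}A_i .$$

**Proposition 6.** Given $H_0$, $H_1$ and $A_b,\dots,A_{n-1}$, the decomposition can be computed deterministically in $O(d^w\log^2d)$ operations.

*Proof.* **Step 1: cycles.** For $\epsilon\in\{0,1\}$ we have $\rho(N_{P_\epsilon})=(|P_\epsilon|I-H_\epsilon)/2$. This matrix is diagonalizable, and $\prod_{i\in P_\epsilon}A_i$ acts as $(-1)^x$ on its $x$-eigenspace. By Lemmas 3 and 4, its spectrum lies in a known set of at most $2k+2$ integers in $[0,|P_\epsilon|]$.

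Interpolate $(-1)^x$ on this set and evaluate the resulting polynomial at $\rho(N_{P_\epsilon})$. This gives $\prod_{i\in P_\epsilon}A_i$ with $O(k)$ matrix products. Now define
$$z_b=\prod_{i\in P_0}s_i\prod_{i\in P_1}s_i,\qquad z_{j+1}=z_js_j\quad(b\le j<n).$$
We obtain all $\rho(z_j)$ with $O(k)$ further products.

The permutation $z_j$ is a product of $s_1,\dots,s_{j-1}$ in some order. Each factor merges two cycles of the preceding partial product, so $z_j$ is a $j$-cycle on $\{1,\dots,j\}$. Its powers therefore represent the left cosets of $S_{j-1}$ in $S_j$. Consequently every coset $gS_b$ in $S_n$ has a representative
$$z_n^{t_n}z_{n-1}^{t_{n-1}}\cdots z_{b+1}^{t_{b+1}},\qquad0\le t_j<j.\tag{1}$$

**Step 2: the last Jucys–Murphy elements.** Since $z_b$ is a $b$-cycle fixing $b+1$,
$$X_{b+1}=\sum_{t=0}^{b-1}z_b^ts_bz_b^{-t}.$$
Put $C=\rho(z_b)$ and $F_p=\sum_{t=0}^{p-1}C^tA_bC^{-t}$. Then $F_{p+q}=F_p+C^pF_qC^{-p}$. So binary doubling computes $F_b=\rho(X_{b+1})$ in $O(d^w\log n)$ operations. By (R2), $O(k)$ more products give all of $\rho(X_b),\dots,\rho(X_n)$.

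**Step 3: multiplicity spaces.** For a standard tableau $U$ with $j$ boxes, let
$$V_U=\{v\in\mathbb R^d:\rho(X_i)v=c_U(i)v\text{ for }1\le i\le j\}.$$
Under any isomorphism of $\rho$ with $\bigoplus(Y^\lambda)^{\oplus a_\lambda}$, this space corresponds to the span of the basis vectors $e_T$ in which the entries $1,\dots,j$ form $U$. This follows from (R2). In particular, for fixed $j$ the dimensions of the $V_U$ sum to $d$. For $j=n$, we have $\dim V_U=a_\lambda$, where $\lambda$ is the shape of $U$.

Call $U$ *anchored* if $j\ge b$ and the entries $1,\dots,b$ lie all in the first row or all in the first column. For $j=b,\dots,n$ in turn, we compute a basis matrix $B_U$ of every nonzero $V_U$ with $U$ anchored.

A standard tableau has $c_T(b)=b-1$ exactly when $1,\dots,b$ lie in its first row. It has $c_T(b)=1-b$ exactly when they lie in its first column. So the spaces for $j=b$ are $\ker(\rho(X_b)\mp(b-1)I)$. When $b=1$ there is just one such space.

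If $U^+$ is obtained from $U$ by adding the entry $j+1$, then
$$V_{U^+}=B_U\ker\bigl(\rho(X_{j+1})B_U-c_{U^+}(j+1)B_U\bigr).$$
One $d\times d$ product gives all the matrices $\rho(X_{j+1})B_U$. An anchored tableau has at most $k+1$ rows or at most $k+1$ columns, so it has at most $k+2$ extensions. One level therefore costs
$$O\Bigl(d^w+k\sum_U d\,(\dim V_U)^{w-1}\Bigr)=O(kd^w).$$
All levels together cost $O(k^2d^w)$.

By Lemma 3, every constituent $\lambda$ has an anchored tableau. So we now know all constituents and their multiplicities. For each constituent choose one anchored tableau $T_\lambda$, and orthonormalize $B_{T_\lambda}$. This costs $O(d^w)$ in total.

**Step 4: the remaining columns.** Consider the map $\Phi\mapsto\Phi e_{T_\lambda}$ from $\mathrm{Hom}_{S_n}(Y^\lambda,\rho)$ to $V_{T_\lambda}$. It is injective by irreducibility, and both spaces have dimension $a_\lambda$. So each column $v$ of $B_{T_\lambda}$ determines a unique $d\times f^\lambda$ matrix $\Phi_v$ with
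$$\rho(g)\Phi_v=\Phi_vY^\lambda(g),\qquad\Phi_ve_{T_\lambda}=v .$$
By Schur's lemma, $\Phi_v^\top\Phi_{v'}$ is zero if $v$ and $v'$ belong to different shapes, and is scalar otherwise. Its $(T_\lambda,T_\lambda)$ entry shows that the scalar is $v^\top v'$. Thus the matrices $\Phi_v$, placed side by side, form the required $Q$. It remains to compute them.

Apply Lemma 5 with $T_0=T_\lambda$, and let $h_T$ be the representative (1) of $g_TS_b$. Since $T_\lambda$ is anchored, every element of $S_b$ multiplies $e_{T_\lambda}$ by $\pm1$. Hence the matrix $\Gamma_\lambda$ with columns $Y^\lambda(h_T)e_{T_\lambda}$ is invertible, and
$$\Phi_v=\bigl[\rho(h_T)v\bigr]_T\;\Gamma_\lambda^{-1}.\tag{2}$$

There are exactly $\sum_\lambda a_\lambda f^\lambda=d$ vectors $\rho(h_T)v$, and we compute them together. Start with a $d\times d$ matrix whose column $(v,T)$ is $v$. For $j=b+1,\dots,n$ in turn, and for each $p$ with $2^p<j$, multiply by $\rho(z_j)^{2^p}$ those columns whose exponent $t_j$ has a $1$ in binary position $p$. Including the repeated squarings, this takes $O(k\log n)$ matrix products.

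To find the $\Gamma_\lambda$, apply Step 1 and the same batch procedure to the known representation $\bigoplus_{a_\lambda>0}Y^\lambda$, keeping the same $k$ and $b$. Its dimension is at most $d$, and its generators have at most two nonzero entries per column. So its two sums cost $O(nd+d^2)=O(d^2)$ to form. Inverting all the $\Gamma_\lambda$ costs $O(d^w)$. All instances of (2) together amount to one product with a block diagonal $d\times d$ matrix.

**Bookkeeping.** Step 4 involves at most $d$ tableaux. Each is specified by its shape and its at most $k$ entries outside the long row or column. Depth-first search lists them at cost $O(nk)$ each. After sorting, each neighbour $s_iT$ is located by binary search at cost $O(k\log d)$.

To find the exponents in (1), choose $t_n$ with $z_n^{t_n}(n)=g(n)$, replace $g$ by $z_n^{-t_n}g$, and continue. This costs $O(nk)$ per tableau. So the bookkeeping costs $O(ndk\log d)=O(d^2\log^2d)$.

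Since $k$ and $\log n$ are $O(\log d)$, the proposition follows. ∎

**Proof of Theorem 1(b).** Form $H_0$ and $H_1$ with $O(nd^2)$ additions, and apply Proposition 6.

Over a field of characteristic zero, use the rational seminormal form. It differs from the orthogonal form by a rescaling of the basis vectors, which changes only the nonzero off-diagonal coefficients in (R1). Omit the orthonormalization. For each $\lambda$ the $\Phi_v$ form a basis of $\mathrm{Hom}_{S_n}(Y^\lambda,\rho)$, so $Q$ is invertible. ∎

**Proof of Theorem 1(d).** Let $\kappa=\min\{n,\log d\}$. The interpolating polynomials have degree at most $\min\{n,2k+1\}$, and $n-b\le\min\{n,k\}$. So Steps 1 and 2 use $O(\kappa)$ products, and Step 3 has $O(\kappa)$ levels.

In Step 3, keep the $B_U$ orthonormal and, as in [Ol], tridiagonalize each symmetric matrix $B_U^\top\rho(X_{j+1})B_U$. Split the result into unreduced blocks, which have simple spectra. For each block and each of the at most $k+2$ candidate eigenvalues, the three-term recurrence tests the candidate and produces its eigenvector in linear time. A level now costs $O(d^3+kd)=O(d^3)$.

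In Step 4, compute the columns $\Phi_ve_T$ in order of increasing $\ell(T)$. Take $i$ from Lemma 5(1), and put $U=s_iT$ and $u=c_U(i+1)-c_U(i)$. By (R1),
$$\Phi_ve_T=(1-u^{-2})^{-1/2}(A_i-u^{-1}I)\,\Phi_ve_U .$$
This costs $O(d^2)$ per column and $O(d^3)$ in all. ∎

## 4. Multiplicities from the first few generators

Put $m=2k+2$. If $n\le m$, parts (a) and (c) of Theorem 1 follow from (b). In this section and the next, assume $n>m$.

For $j\ge m$ and a partition $\nu$ with $|\nu|\le k$, write $\nu[j]=(j-|\nu|,\nu_1,\nu_2,\dots)$. We say that $\nu[j]$ has *row type* and that $\nu[j]'$ has *column type*. By Lemma 3, every constituent of $\rho|_{S_j}$ has one of these types. No partition $\lambda\vdash j$ has both, because $\lambda_1+\lambda_1'\le j+1<2(j-k)$.

For $j>m$, the branching rule (R3) reads
$$Y^{\nu[j]}\big|_{S_{j-1}}\cong Y^{\nu[j-1]}\oplus\bigoplus_{\mu=\nu-\square}Y^{\mu[j-1]},\tag{3}$$
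and similarly for the transposes. So restriction from $S_n$ down to $S_m$ preserves type.

**Proof of Theorem 1(a).** Let $a^{(j)}_\nu$ be the multiplicity of $\nu[j]$ in $\rho|_{S_j}$. On vectors indexed by the partitions of size at most $k$, define
$$(Da)_\mu=\sum_{\nu=\mu+\square,\ |\nu|\le k}a_\nu .$$
Then $D^{k+1}=0$, and (3) gives $a^{(j-1)}=(I+D)a^{(j)}$. Hence
$$a^{(n)}=(I+D)^{m-n}a^{(m)}=\sum_{t=0}^{k}\binom{m-n}{t}D^ta^{(m)}.\tag{4}$$

Apply part (b) to $A_1,\dots,A_{m-1}$. This gives $a^{(m)}$ in $O(d^w\log^2d)$ operations. There are at most $2^k\le d^2$ partitions of size at most $k$, and $D$ has at most $k+1$ nonzero entries per row. So (4) costs $d^2k^{O(1)}=O(d^w)$. The constituents of column type are handled in the same way. The argument is valid over every field of characteristic zero. ∎

## 5. Removing the dependence on $n$

By Proposition 6, it remains to compute $H_0$ and $H_1$ without reading the whole input.

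### 5.1 Low-rank structure

Let $J$ act as $+1$ on the constituents of $\rho$ of row type, and as $-1$ on those of column type. It is a symmetric orthogonal matrix that commutes with $\rho(S_n)$.

Since restriction preserves type, $\rho|_{S_m}$ defines the same $J$. Thus $J=Q_m\Sigma Q_m^\top$, where $Q_m$ decomposes $\rho|_{S_m}$ and $\Sigma$ is the diagonal sign matrix recording the types. By part (b), computing $J$ costs $O(d^w\log^2d)$.

The assignment $s_i\mapsto JA_i$ is an orthogonal representation. By (R4), all its constituents have row type. The matrices
$$E_i=\tfrac12(I-JA_i)$$
are mutually conjugate orthogonal projectors. Their common rank $r=\operatorname{tr}E_1$ can be computed in $O(d^2)$ operations. By Lemma 4, the sum of the $E_i$ over all odd $i$ has eigenvalues at most $k$. Taking its trace gives $\lfloor n/2\rfloor r\le kd$, and so
$$nr\le3kd.\tag{5}$$

We cannot read entries of $E_i$ directly. However, each entry of
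$$M_i=JE_i=\tfrac12(J-A_i)$$
is available at constant cost.

### 5.2 Finding a column basis

The next lemma combines two known tools: sampling by leverage scores [DMM], and estimating inner products by squared-entry sampling, as in [Ta]. We compare each score with a random threshold, and estimate it only as accurately as that threshold requires.

**Lemma 7.** Let $J\in\mathrm O(d)$ be known. After $O(d^2)$ preprocessing of $J$, the following holds. Let $E$ be an orthogonal projector of known rank $r\ge1$, and suppose the entries of $M=JE$ can be read at constant cost. Then an always-correct randomized algorithm finds $r$ independent columns of $M$. In expectation it reads $O(dr\log^2d)$ entries and uses
$$O(dr\log^3d+dr^{w-1}\log d)$$
operations.

*Proof.* Put $\ell_\alpha=E_{\alpha\alpha}$. Then $0\le\ell_\alpha\le1$ and $\sum_\alpha\ell_\alpha=r$. Since $J^\top M=M^\top M=E$,
$$\ell_\alpha=\sum_\beta J_{\beta\alpha}M_{\beta\alpha}=\sum_\beta M_{\beta\alpha}^2 .$$
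Given $\alpha$, draw $\beta$ with probability $J_{\beta\alpha}^2$ and set $\xi=M_{\beta\alpha}/J_{\beta\alpha}$. Then $\mathbb E\xi=\ell_\alpha$ and $\mathbb E\xi^2\le\ell_\alpha$.

The preprocessing stores the partial sums of the $J_{\beta\alpha}^2$ in a binary tree for each $\alpha$. A draw then takes $O(\log d)$ biased coins. Each biased coin is simulated exactly, in constant expected time, by comparing fair bits with the binary digits of its bias.

*One trial.* Choose $\alpha\in\{1,\dots,d\}$ and $\theta\in\{0,\frac1d,\dots,\frac{d-1}d\}$ uniformly and independently.

1. If $\theta=0$, accept $\alpha$ and end the trial.
2. Let $\bar\xi$ be the mean of $\lceil8/\theta\rceil$ independent copies of $\xi$. If $\bar\xi<\theta/2$, reject and end the trial.
3. Read column $\alpha$ and compute $\ell_\alpha$ exactly. Accept $\alpha$ if and only if $\theta\le\ell_\alpha$.

For $\theta>0$ we have $\operatorname{Var}\bar\xi\le\ell_\alpha\theta/8$. If $0<\theta\le\ell_\alpha$, Chebyshev's inequality gives
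$$\Pr[\bar\xi<\theta/2]\le\frac{\ell_\alpha\theta/8}{(\ell_\alpha/2)^2}\le\frac12 .$$
Also $\ell_\alpha\le\Pr[\theta\le\ell_\alpha]\le\ell_\alpha+1/d$. Therefore
$$\ell_\alpha/2\ \le\ \Pr[\text{accept}\mid\alpha]\ \le\ \ell_\alpha+1/d.\tag{6}$$

For given $\alpha$ and $\theta>0$, the probability of reaching step 3 is at most $5\ell_\alpha/\theta$. This is trivial when $\theta\le\ell_\alpha$. When $\theta>\ell_\alpha$, it follows from
$$\Pr[\bar\xi\ge\theta/2]\le\frac{4\,\mathbb E\bar\xi^2}{\theta^2}\le\frac{4\ell_\alpha^2}{\theta^2}+\frac{\ell_\alpha}{2\theta}.$$
Now $\frac1d\sum_{\theta>0}\theta^{-1}=O(\log d)$. So a trial makes $O(\log d)$ draws in expectation, and it reaches step 3 with probability $O(r\log d/d)$.

*One round.* A round consists of $d$ trials. By (6), it accepts at most $r+1$ columns in expectation. We maintain a maximal independent subset of all columns accepted so far. At the end of each round we update it by adding the new columns in groups of at most $r$, at cost $O(dr^{w-1})$ per group. We stop when it has $r$ elements.

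Conditionally on all earlier rounds, a round therefore reads $O(dr\log d)$ entries and costs $O(dr\log^2d+dr^{w-1})$ in expectation.

*The number of rounds.* The columns of $M$ and of $E$ have the same linear dependencies. Let $W$ be the span of the vectors $Ee_\alpha$ accepted so far, and put $\delta=r-\dim W$. Let $F$ be the orthogonal projector onto $\operatorname{im}E\cap W^\perp$.

We have $\operatorname{tr}F=\delta$ and $F_{\alpha\alpha}\le\ell_\alpha$. If $Ee_\alpha\in W$, then $Fe_\alpha=FEe_\alpha=0$. Hence
$$\sum_{\alpha:\,Ee_\alpha\notin W}\ell_\alpha\ge\delta .$$
By (6), the next trial lowers $\delta$ with probability at least $\delta/(2d)$. After $t$ rounds,
$$\Pr[\delta>0]\le\mathbb E\delta\le r\Bigl(1-\frac1{2d}\Bigr)^{td}\le re^{-t/2}.$$
So the expected number of rounds is $O(\log d)$, and the lemma follows. ∎

### 5.3 Proof of Theorem 1(c)

If $r=0$, then every $A_i$ equals $J$, and $H_0,H_1$ are known. Otherwise, apply Lemma 7 to each $M_i$ with $i<b$. This gives a $d\times r$ matrix $C_i$ whose columns are a basis of $\operatorname{im}M_i$. Since $J$ commutes with $E_i$, we have $\operatorname{im}M_i=\operatorname{im}E_i$. Thus
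$$E_i=\widetilde C_iC_i^\top,\qquad\widetilde C_i=C_i(C_i^\top C_i)^{-1}.$$

By (5) and $r\le d$, the expected cost of finding all $C_i$ and $\widetilde C_i$ is
$$O(ndr\log^3d+ndr^{w-1}\log d)=O(d^2\log^4d+d^w\log^2d)=O(d^w\log^2d).$$
The expected number of entries read is $O(ndr\log^2d)=O(d^2\log^3d)$.

Finally, $A_i=J-2JE_i$, so
$$H_\epsilon=|P_\epsilon|J-2J\sum_{i\in P_\epsilon}\widetilde C_iC_i^\top .$$
The sum is a single matrix product with inner dimension at most $3kd$, and it costs $O(kd^w)$. Now apply Proposition 6. Only $A_1,\dots,A_{m-1}$ and $A_b,\dots,A_{n-1}$ need to be read in full, which adds $O(d^2\log d)$ entries. ∎

## 6. The lower bound

Bürgisser, Karpinski and Lickteig [BKL] showed that computing kernels and diagonalizing quadratic forms have exponent $\omega$. Chen [Ch] recently showed the same for deterministic verification of matrix products.

These results do not directly apply here. Our inputs are promised to satisfy the Coxeter relations, so preparing a valid input might already cost a matrix multiplication. We avoid this with a family of complex representations whose generators are affine in the parameters. We then use Strassen's method of truncated power series [St].

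### 6.1 An affine family of representations

Let $S_n$ permute the variables of $\mathbb R[t][x_1,\dots,x_n]$, and put
$$\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad\sigma_i=s_i+t\,\partial_i .$$
These operators are familiar from the polynomial representation of the degenerate affine Hecke algebra [Lu]. We include a proof of the property we need.

**Lemma 8.** The operators $\sigma_i$ satisfy the Coxeter relations of $S_n$.

*Proof.* From $s_i\partial_i=\partial_i=-\partial_is_i$ and $\partial_i^2=0$ we get $\sigma_i^2=1$. Clearly $\sigma_i$ and $\sigma_j$ commute when $|i-j|>1$.

Regard each $x_j$ as a multiplication operator. Then
$$\sigma_ix_i=x_{i+1}\sigma_i+t,\qquad\sigma_ix_{i+1}=x_i\sigma_i-t,$$
and $\sigma_i$ commutes with the other $x_j$. It suffices to check the braid relation for $i=1$. For both $\Theta=\sigma_1\sigma_2\sigma_1$ and $\Theta=\sigma_2\sigma_1\sigma_2$, these rules give
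$$\Theta x_1=x_3\Theta+t(1+\sigma_1\sigma_2),\qquad\Theta x_3=x_1\Theta-t(1+\sigma_2\sigma_1).$$
Both operators also commute with $x_1+x_2+x_3$ and with every $x_j$, $j>3$. So their difference $\Delta$ satisfies $\Delta x_j=x_{\pi(j)}\Delta$ for all $j$, where $\pi=(1\ 3)$. Since $\Delta(1)=0$, we get $\Delta=0$. ∎

Restrict these operators to polynomials of degree at most $3$ in $x$, and use the monomial basis, which has size $p=\binom{n+3}3$. Put $q=\lfloor d/(6p)\rfloor$. This is the integer in Theorem 2, and we may assume $q\ge1$.

In the resulting matrices over $\mathbb R[t]$, substitute for $t$ the $3q\times3q$ matrix
$$Z=\begin{pmatrix}0&Z_1&0\\0&0&Z_2\\Z_3&0&0\end{pmatrix},$$
where $Z_1,Z_2,Z_3$ are $q\times q$ matrices of indeterminates. We obtain a representation $\sigma_Z$ of dimension $3pq$ with three properties.

* **(F1)** The entries of each generator $\sigma_Z(s_i)$ are affine in the indeterminates.
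* **(F2)** The specialization $\sigma_0$ at $Z=0$ is a permutation representation.
* **(F3)** For $g_0=s_1s_2s_1$, the block of $\sigma_Z(g_0)$ in row $1$ and column $x_1^2x_2$ is $Z^3$.

Property (F3) holds because each $\partial_i$ lowers degree by one and $\partial_1\partial_2\partial_1(x_1^2x_2)=1$. Note that $\operatorname{tr}Z^3=3\operatorname{tr}(Z_1Z_2Z_3)$.

### 6.2 Placing the family in an orthogonal orbit

We work in the ring of formal power series over $\mathbb C$ in the entries of $Z_1,Z_2,Z_3$. The matrix
$$\Psi=\frac1{n!}\sum_{g\in S_n}\sigma_Z(g)\sigma_0(g)^{-1}$$
has constant term $I$ and satisfies $\sigma_Z(g)\Psi=\Psi\sigma_0(g)$. Put $L=\log\Psi$ and
$$R=\frac1{\sqrt2}\begin{pmatrix}I&I\\ \mathrm iI&-\mathrm iI\end{pmatrix},\qquad\text{so that}\qquad R^\top R=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
Then
$$K(Z)=R\begin{pmatrix}L&0\\0&-L^\top\end{pmatrix}R^{-1}=R\begin{pmatrix}0&L\\-L^\top&0\end{pmatrix}R^\top$$
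is skew-symmetric and has zero constant term.

The representation $\rho_0=\sigma_0\oplus\sigma_0$ is real orthogonal by (F2), and it commutes with $R$. Therefore
$$\rho_Z(g):=e^{K(Z)}\rho_0(g)e^{-K(Z)}=R\begin{pmatrix}\sigma_Z(g)&0\\0&\sigma_Z(g^{-1})^\top\end{pmatrix}R^{-1}.\tag{7}$$
By (F1), each $\rho_Z(s_i)$ is affine in the indeterminates. Pad $\rho_0$ and $\rho_Z$ with trivial representations, and $K(Z)$ with zeros, so that the dimension is $d$.

### 6.3 Proof of Theorem 2

**Fixing one computation.** Run the algorithm on the real inputs $G\rho_0G^\top$, for $G\in\mathrm O(d)$. A *path* records the outcomes of all coins and comparisons in a run of length at most $\tau$, together with the ordered list of output blocks. There are finitely many paths.

For each path, consider the set of $G$ on which it can be followed and gives a correct output. These sets are semialgebraic, and by hypothesis they cover $\mathrm O(d)$. So one of them contains a nonempty open set $\mathcal U$. On $\mathcal U$, a fixed straight-line program of length at most $\tau$ computes a matrix $Q$ with
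$$Q\,Y(g_0)\,Q^\top=G\rho_0(g_0)G^\top,\tag{8}$$
where $Y$ is a fixed direct sum of Young forms.

After shrinking $\mathcal U$, all intermediate results are analytic functions of $G$. To see this, go through the program in order. Divisors do not vanish on $\mathcal U$. If a radicand vanishes identically, replace its square root by the constant $0$. Otherwise, shrink $\mathcal U$ so that the radicand is positive.

**Substituting the affine family.** Choose $G_0\in\mathcal U$ and write $G=G_0e^K$, with $K$ real, skew-symmetric and small. Every intermediate result is a power series in the entries of $K$ above the diagonal. All divisors and all remaining radicands have nonzero constant terms.

Now substitute $K=K(Z)$. This is a homomorphism of power series rings that preserves constant terms. So it preserves the relation at each step of the program, and it preserves (8). The inputs become the entries of $G_0\rho_Z(s_i)G_0^\top$, which are affine in the indeterminates. The output satisfies
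$$Q\,Y(g_0)\,Q^\top=G_0\,\rho_Z(g_0)\,G_0^\top .$$

By (7) and (F3), $\operatorname{tr}(Z_1Z_2Z_3)$ is a fixed linear functional of the right-hand side. Hence, for a constant complex matrix $B$,
$$\operatorname{tr}(Z_1Z_2Z_3)=\operatorname{tr}\bigl(BQY(g_0)Q^\top\bigr)=\sum_{\alpha,\beta}\bigl(BQY(g_0)\bigr)_{\alpha\beta}\,Q_{\alpha\beta}.$$
This takes linear combinations and $d^2$ further multiplications. Write each division as a reciprocal followed by a multiplication. We have then computed $\operatorname{tr}(Z_1Z_2Z_3)$ from affine functions, using linear combinations and at most $2\tau+d^2$ multiplications, reciprocals and square roots.

**Extracting the cubic part.** Write $f_j$ for the homogeneous part of degree $j$ of a series $f$. Form a list $\mathcal P$ of products of two linear forms as follows. For each multiplication $fh$, include $f_1h_1$. For each reciprocal or square root of a series $f$, include $f_1^2$. Then $|\mathcal P|\le2\tau+d^2$.

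We claim that the quadratic and cubic parts of every computed series lie in the polynomial ideal generated by $\mathcal P$. This holds for affine functions, and linear combinations preserve it. For a product,
$$(fh)_2=f_0h_2+f_2h_0+f_1h_1,\qquad(fh)_3=f_0h_3+f_3h_0+f_1h_2+f_2h_1 .$$
A reciprocal or square root of $f$ has the form $h=\sum_{j\ge0}\gamma_j(f-f_0)^j$ with constants $\gamma_j$, so
$$h_2=\gamma_1f_2+\gamma_2f_1^2,\qquad h_3=\gamma_1f_3+2\gamma_2f_1f_2+\gamma_3f_1^3 .$$
The claim follows by induction.

The cubic form $\operatorname{tr}(Z_1Z_2Z_3)$ is therefore a sum of at most $|\mathcal P|$ products of three linear forms. Keep only the terms that have degree one in each of $Z_1$, $Z_2$ and $Z_3$. Each product contributes at most six rank-one trilinear forms. So the complex tensor rank of $q\times q$ matrix multiplication is at most $6(2\tau+d^2)$.

This rank is at least $q^\omega$, and $\omega$ is the same over $\mathbb R$ and $\mathbb C$ [BCS, Ch. 15]. Writing the output forces $\tau\ge d^2$. Hence $q^\omega\le18\tau$. ∎

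**Remark.** Problem 3 of [Ol] permits any irreducible blocks, provided that equivalent blocks are equal. For fixed $n\ge 3$, the bound $\Omega(d^\omega)$ holds for that version too. There are only $O_n(1)$ distinct blocks, each of size $O_n(1)$. So the block diagonal matrix $Y(g_0)$ and the product $QY(g_0)$ can be computed from $Q$ and the input in $O_n(d^2)$ operations. Append these operations to the program and argue as before.

## 7. Scope

All bounds count exact arithmetic operations, as in [Ol]. We make no claim about bit complexity or floating-point stability. Theorem 2 concerns the full decomposition, and it remains open whether the multiplicities alone can be computed with an exponent below $\omega$. It also remains open whether the term $nd^2$ in Theorem 1(b) can be removed without randomness.
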